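# MORE ON ALMOST DISJOINT FAMILIES AND pcf

Claude

*Autonomous unpublished manuscript*

## An Annotated Table of Contents

**§1 On measuring $\prod f(i)$ modulo an ideal**

Let $T^1_J(\mu)$ be the supremum of the sizes of families of functions from $\kappa$ to $\mu$ that are pairwise different modulo an ideal $J$. Shelah [Sh:410, Theorem 6.1] places it between two pcf invariants: $T^2_J(\mu)\le T^1_J(\mu)\le T^4_J(\mu)$. He assumes that $\mu>\kappa^{<\sigma}$ for a suitable $\sigma$, and that $\kappa$ is not a countable union of members of $J$. We drop the second assumption and find the exact value,
$$T^1_J(\mu)=\min\{T^4_J(\mu),\,T^2_J(\mu)^{\aleph_0}\}.$$
This comes from a formula for the covering number $\mathbf U_J(f)$ that needs no assumption on $J$, on cardinal arithmetic, or on the size of $\operatorname{pcf}(\mathfrak a)$.

**§2 On covering a function wherever pcf is small**

We prove the covering theorem behind the upper bounds. It treats all sets of small pcf at once, however many pcf generators there are.

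**§3 On escaping a small family**

We prove the matching lower bounds, and so the formula for $\mathbf U_J(f)$.

**§4 The size of almost disjoint families**

We return to $T^1_J$. For example, let $\mu>\kappa$ and $\operatorname{cf}\kappa>\aleph_0$. The supremum of the sizes of almost disjoint families in $[\mu]^\kappa$ is the larger of the same number for $[\kappa]^\kappa$ and a supremum of true cofinalities, even when $\mu\le2^\kappa$. Two examples rule out simpler formulas.

**§5 When does $T^2$ suffice?**

The equation $\mathbf U_J(f)=T^2_J(f)$ holds for all $J,f$ if and only if cov $=$ pp at every singular cardinal of countable cofinality. That problem of Shelah is not settled here.

## §1 On measuring $\prod f(i)$ modulo an ideal

The invariants $T^1,T^2,T^4$ below come from [Sh:410, §6]. For $\mathbf U_J$ see [Sh:E69, 3.12].

**1.1 Context.** $\kappa$ is an infinite cardinal, $J$ is a proper ideal on $\kappa$, and $J^+=\mathcal P(\kappa)\setminus J$. For $A\in J^+$ let $J{\restriction}A=\{B\subseteq\kappa:B\cap A\in J\}$. We call $J$ *countably incomplete* if $\kappa$ is a countable union of members of $J$.

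The function $f$ has domain $\kappa$ and its values are cardinals $>\kappa$. We write $\mu$ for the constant function with value $\mu$. The letters $\mathfrak a,\mathfrak b,\mathfrak c,\mathfrak d$ denote sets of at most $\kappa$ regular cardinals, each $>\kappa$. We put $\max\operatorname{pcf}(\emptyset)=0$.

**1.2 Definition.**

1) $T^1_J(f)$ is the supremum of $|F|$ over the families $F\subseteq\prod_{i<\kappa}f(i)$ in which any two distinct members agree only on a set in $J$.

2) $\mathbf U_J(f)$ is the least size of a family $\mathcal P$ of sets of size $\le\kappa$ such that for every $g\in\prod_{i<\kappa}f(i)$ some $X\in\mathcal P$ satisfies $\{i:g(i)\in X\}\in J^+$.

3) A *system* is a sequence $\bar{\mathfrak e}=\langle\mathfrak e_i:i<\kappa\rangle$ of finite sets $\mathfrak e_i\subseteq\mathrm{Reg}\cap(\kappa,f(i)]$. Write $\mathfrak e_B=\bigcup_{i\in B}\mathfrak e_i$ and
$$T^2_J(f)=\sup_{\bar{\mathfrak e}}\ \min_{B\in J^+}\ \max\operatorname{pcf}(\mathfrak e_B).$$

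4) Let $\langle A_n:n<\omega\rangle$ range over the partitions of $\kappa$, with empty pieces allowed, and let $\min\emptyset=\infty$. Then
$$T^4_J(f)=\sup_{\langle A_n\rangle}\ \min\{T^2_{J\restriction A_n}(f):A_n\in J^+\}.$$

5) $\operatorname{cov}_\kappa(\nu)=\operatorname{cov}(\nu,\kappa^+,\aleph_1,2)$ is the least size of a subfamily of $[\nu]^{\le\kappa}$ such that every countable subset of $\nu$ is included in one of its members.

6) $a_J$ is the supremum of the sizes of families of partial functions from $\kappa$ to $\kappa$, with domains in $J^+$, in which any two distinct members agree only on a set in $J$.

Note that $\kappa^+\le T^2_J(f)\le T^4_J(f)$, and that enlarging $J$ cannot decrease $T^2_J(f)$.

**1.3 Theorem.** *For all $\kappa,J,f$ as in 1.1:*

1) $\mathbf U_J(f)=\min\{T^4_J(f),\ \operatorname{cov}_\kappa(T^2_J(f))\}$.

2) $\mathbf U_J(f)\le T^1_J(f)\le\mathbf U_J(f)+a_J$.

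3) *Let $\sigma=\operatorname{cf}\sigma>\aleph_0$ be such that every member of $J^+$ has a subset in $J^+$ of size $<\sigma$ (for instance $\sigma=\kappa^+$). If $T^1_J(f)>\kappa^{<\sigma}$, in particular if $f$ is a constant $\mu>\kappa^{<\sigma}$, then*
$$T^1_J(f)=\min\{T^4_J(f),\ T^2_J(f)^{\aleph_0}\}.$$

**1.3A Remark.**

1) In [Sh:410, 6.1] the members of a system must exceed $\kappa^{<\sigma}$. For $\mu>\kappa^{<\sigma}$ this changes nothing. Both versions of $T^2$ are $\ge\mu$, only sets $B$ of size $<\sigma$ matter, and fewer than $\sigma$ cardinals $\le\kappa^{<\sigma}$ have $\max\operatorname{pcf}\le\kappa^{<\sigma}$.

The displayed definition of $T^4$ there has sup and min interchanged; we follow the order used in its proof. It uses increasing unions instead of partitions, which gives the same value.

2) The subject is continued in [Sh:506] and [Sh:589, §1]. The latter represents a regular $\lambda\le T^1_J(f)$ as a true cofinality on a positive set. It assumes that $\lambda>2^\kappa$, and that $J$ is $\aleph_1$-complete or $|\alpha|^{\aleph_0}<\lambda$ for all $\alpha<\lambda$. The weakenings of the assumption on $2^\kappa$ that we know of use a bound on $|\operatorname{pcf}(\mathfrak a)|$ [Sh:589, 1.1] or a chain condition on $J^+$ [Sh:E69, 3.13–3.14].

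Eisworth [Ei] develops an argument from [Sh:410] into covering theorems for normal ideals and for $\sigma$-complete ideals with $\sigma$ uncountable. In 1.3(1) the ideal is arbitrary.

We use the following results of Shelah; see [Sh:g] or [AM]. As usual, $J_{<\nu}[\mathfrak a]=\{\mathfrak b\subseteq\mathfrak a:\max\operatorname{pcf}(\mathfrak b)<\nu\}$ and $J_{\le\nu}[\mathfrak a]=J_{<\nu^+}[\mathfrak a]$.

**1.4 Fact.** Let $\mathfrak a\ne\emptyset$.

(a) $\operatorname{pcf}(\mathfrak a)$ has a largest member, and $\operatorname{pcf}(\mathfrak a\cup\mathfrak b)=\operatorname{pcf}(\mathfrak a)\cup\operatorname{pcf}(\mathfrak b)$. If $\nu<\max\operatorname{pcf}(\mathfrak a)$, then $\prod\mathfrak a/J_{\le\nu}[\mathfrak a]$ is $\nu^+$-directed.

(b) There are sets $\mathfrak b_\tau[\mathfrak a]\in J_{\le\tau}[\mathfrak a]$, for $\tau\in\operatorname{pcf}(\mathfrak a)$, such that each member of $J_{\le\nu}[\mathfrak a]$ is included in a finite union of sets $\mathfrak b_\tau[\mathfrak a]$ with $\tau\le\nu$.

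(c) If $\tau=\max\operatorname{pcf}(\mathfrak a)$, then $\prod\mathfrak a/J_{<\tau}[\mathfrak a]$ has a scale, that is, an increasing cofinal sequence, of length $\tau$.

(d) If $\mathfrak b\subseteq\operatorname{pcf}(\mathfrak a)$, then $\operatorname{pcf}(\mathfrak b)\subseteq\operatorname{pcf}(\mathfrak a)$.

(e) Let $I$ be a proper ideal on $\mathfrak a$, and let $\langle h_\alpha:\alpha<\nu\rangle$ be $<_I$-increasing. Call $W\subseteq\nu$ *strongly increasing* if there are $\mathfrak s_\alpha\in I$ such that $h_\alpha(\theta)<h_\beta(\theta)$ whenever $\alpha<\beta$ are in $W$ and $\theta\notin\mathfrak s_\alpha\cup\mathfrak s_\beta$. Suppose that $\nu>\kappa^+$ is regular and every unbounded subset of $\nu$ has a strongly increasing subset of order type $\kappa^+$. Then the sequence has an exact upper bound $h$ with $\{\theta:\operatorname{cf}h(\theta)\le\kappa\}\in I$ [AM, 2.15].

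## §2 On covering a function wherever pcf is small

We approach a function from above by a decreasing sequence, as in [Sh:410, §1] and [Sh:589, 1.1]. The new point is Fact 2.2, which replaces the bound on the number of generators.

**2.1 Theorem.** *Let $\lambda\ge\kappa^+$. There is a family $\mathcal P$ of at most $\lambda$ sets, each of size $\le\kappa$, with the following property. For every $g\in\prod_{i<\kappa}f(i)$ there are a system $\bar{\mathfrak e}$ and a partition $\langle A_n:n<\omega\rangle$ of $\kappa$ such that*

$(*)$ *if $B\subseteq A_n$ and $\max\operatorname{pcf}(\mathfrak e_B)\le\lambda$, then $g[B]$ is included in a member of $\mathcal P$.*

*Proof.* Let $\chi$ be a large enough regular cardinal and let $\mathfrak B=(\mathcal H(\chi),\in,<^*)$, where $<^*$ is a well-ordering. Fix $M\prec\mathfrak B$ of size $\lambda$ with $(\lambda+1)\cup\{f\}\subseteq M$. Let $\mathcal P$ consist of the sets of ordinals in $M$ of size $\le\kappa$.

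Call a set of ordinals *covered* if it is included in a member of $M$ of size $\le\kappa^+$. The covered sets form an ideal. A covered set of size $\le\kappa$ is included in a member of $\mathcal P$: take an initial segment of an enumeration, lying in $M$, of the covering set.

For $\gamma>0$ let $C_\gamma$ be the $<^*$-first closed cofinal subset of $\gamma$ of order type $\operatorname{cf}\gamma$. Thus $C_{\gamma+1}=\{\gamma\}$. Let $\pi_\gamma$ be its increasing enumeration. By elementarity:

$(*)_1$ If $Y$ and $Z$ are covered, then so are the closure of $Y$ in the ordinals and the sets
$$\{\operatorname{cf}\gamma:\gamma\in Y\},\qquad\bigcup\{C_\gamma:\gamma\in Y,\ \operatorname{cf}\gamma\le\kappa^+\},\qquad\{\pi_\gamma(\beta):\gamma\in Y,\ \beta\in Z\cap\operatorname{cf}\gamma\}.$$

Let $R=\mathrm{Reg}\cap(\kappa^+,\sup_if(i)]$.

**2.2 Fact.** *For every $\mathfrak a\subseteq R$ and $h\in\prod\mathfrak a$ there is $h'\ge h$ in $\prod\mathfrak a$ such that $h'[\mathfrak b]$ is covered for every covered $\mathfrak b\subseteq\mathfrak a$ with $\max\operatorname{pcf}(\mathfrak b)\le\lambda$.*

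*Proof of 2.1 from the Fact.* Given $g$, we define functions $g_n\ge g$, starting with $g_0=f$. Let
$$W_n=\{i:g_n(i)>g(i)\text{ and }\operatorname{cf}g_n(i)>\kappa^+\},\qquad\mathfrak a_n=\{\operatorname{cf}g_n(i):i\in W_n\}.$$
The members of $\mathfrak a_n$ are regular and $>\kappa$. So there is $h_n\in\prod\mathfrak a_n$ such that $\pi_{g_n(i)}(h_n(\operatorname{cf}g_n(i)))\ge g(i)$ for all $i\in W_n$. Increasing $h_n$ preserves this, so we may assume that $h_n$ has the property of $h'$ in 2.2. Put
$$g_{n+1}(i)=\begin{cases}g(i)&\text{if }g_n(i)=g(i),\\ \pi_{g_n(i)}\big(h_n(\operatorname{cf}g_n(i))\big)&\text{if }i\in W_n,\\ \min(C_{g_n(i)}\setminus g(i))&\text{otherwise.}\end{cases}$$
If $g_n(i)>g(i)$, then $g(i)\le g_{n+1}(i)<g_n(i)$. Hence each $i$ has a least $n$ with $g_n(i)=g(i)$, and we put $i$ in that $A_n$. The sets
$$\mathfrak e_i=\{\operatorname{cf}g_n(i):n<\omega,\ i\in W_n\}$$
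are finite and form a system.

Suppose $\max\operatorname{pcf}(\mathfrak e_B)\le\lambda$. We show by induction that every $g_n[B]$ is covered. For $n=0$ use $f\in M$. If $g_n[B]$ is covered, then so is $\mathfrak b=\{\operatorname{cf}g_n(i):i\in B\cap W_n\}$. Since $\mathfrak b\subseteq\mathfrak e_B$, the set $h_n[\mathfrak b]$ is covered. By $(*)_1$, so is $g_{n+1}[B]$.

If also $B\subseteq A_n$, then $g[B]=g_n[B]$. This proves $(*)$.

*Proof of Fact 2.2.* Choose an increasing continuous chain $\langle N_\xi:\xi<\kappa^+\rangle$ of elementary submodels of $\mathfrak B$ of size $\kappa$ such that
$$(\kappa+1)\cup\{M,\lambda,f,\mathfrak a,h\}\subseteq N_0,\qquad N_\xi\in N_{\xi+1}.$$
Let $N$ be its union. For regular $\theta\in N$ above $\kappa^+$ put $\operatorname{ch}(\theta)=\sup(N\cap\theta)<\theta$ and $\operatorname{ch}_\xi(\theta)=\sup(N_\xi\cap\theta)$.

From the first $\xi$ with $\theta\in N_\xi$ on, the ordinals $\operatorname{ch}_\xi(\theta)$ form a strictly increasing continuous sequence of members of $N$ with limit $\operatorname{ch}(\theta)$. So $\operatorname{ch}(\theta)$ has cofinality $\kappa^+$, and $N$ includes a club subset of it.

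We first prove a covering form of Shelah's lemma on characteristic functions (compare [AM, §5]).

$(*)_2$ *If $\mathfrak b\in N$ is a covered subset of $R$ and $\max\operatorname{pcf}(\mathfrak b)\le\lambda$, then $\operatorname{ch}[\mathfrak b]$ is covered.*

We use induction on $\tau=\max\operatorname{pcf}(\mathfrak b)$. We may assume $\mathfrak b\neq\emptyset$, so $\tau>\kappa^+$.

There is $\mathfrak a'\in M$ with $\mathfrak b\subseteq\mathfrak a'\subseteq R$. Apply 1.4(b) to $\mathfrak a'$, choosing the sequence of generators in $M$. Since $\lambda+1\subseteq M$, we get $\mathfrak c\in M$ with $\mathfrak b\subseteq\mathfrak c\subseteq R$ and $\max\operatorname{pcf}(\mathfrak c)=\tau$. Let $I=J_{<\tau}[\mathfrak c]$. By 1.4(c), $M$ contains a scale $\langle s_\alpha:\alpha<\tau\rangle$ for $\prod\mathfrak c/I$. As $M,\mathfrak b\in N$, we can choose $\mathfrak c$ and the scale in $M\cap N$.

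Let $\delta=\operatorname{ch}(\tau)$. Then $\delta<\lambda$, so $\delta\in M$. The set $D=C_\delta\cap N$ is cofinal in $\delta$. For $\theta\in\mathfrak c$ put
$$s(\theta)=\sup_{\alpha\in D}s_\alpha(\theta)\le\operatorname{ch}(\theta).$$
The set $s[\mathfrak c]$ is covered, since it lies in the closure of $\{s_\alpha(\theta):\alpha\in C_\delta,\ \theta\in\mathfrak c\}\in M$.

As $|\mathfrak c|\le\kappa$, there is $\xi$ with $\mathfrak c\in N_\xi$ such that, for all $\theta\in\mathfrak c$,
$$s(\theta)<\operatorname{ch}(\theta)\ \Longrightarrow\ s(\theta)<\operatorname{ch}_\xi(\theta).$$
The function $\operatorname{ch}_\xi{\restriction}\mathfrak c$ belongs to $N\cap\prod\mathfrak c$. So there is $\alpha\in D$ for which
$$\mathfrak d=\{\theta\in\mathfrak c:s_\alpha(\theta)\le\operatorname{ch}_\xi(\theta)\}\in I.$$
For $\theta\in\mathfrak c\setminus\mathfrak d$ we have $s(\theta)>\operatorname{ch}_\xi(\theta)$, hence $s(\theta)=\operatorname{ch}(\theta)$. The set $\mathfrak d$ is covered, belongs to $N$, and has $\max\operatorname{pcf}(\mathfrak d)<\tau$. So $\operatorname{ch}[\mathfrak d]$ is covered by the induction hypothesis. Now $\operatorname{ch}[\mathfrak b]\subseteq s[\mathfrak c]\cup\operatorname{ch}[\mathfrak d]$, which proves $(*)_2$.

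The function $\operatorname{ch}{\restriction}\mathfrak a$ is not in $N$, and $(*)_2$ concerns only sets in $N$. We therefore step down to an earlier model. For each $\theta\in\mathfrak a$, the set $\{\xi:\operatorname{ch}_\xi(\theta)\in C_{\operatorname{ch}(\theta)}\}$ contains a club of $\kappa^+$. Take $\xi$ in all these sets and let
$$h'=\operatorname{ch}_\xi{\restriction}\mathfrak a.$$
Then $h'\ge h$ and $h'\in N$.

Suppose that some $\mathfrak b$ violates the conclusion of 2.2 for $h'$. This is a statement in $\mathfrak B$ with parameters $M,\lambda,\kappa,\mathfrak a,h'\in N$, so there is such a $\mathfrak b$ in $N$. But
$$h'[\mathfrak b]\subseteq\bigcup\{C_\gamma:\gamma\in\operatorname{ch}[\mathfrak b]\},$$
and the right side is covered by $(*)_2$ and $(*)_1$. This is a contradiction. $\square_{2.2}\ \square_{2.1}$

## §3 On escaping a small family

Let $\Phi$ be the set of functions $u$ on $\kappa$ such that each $u(i)$ is a finite subset of $f(i)$. Say that $X$ *catches* $u$ if $\{i:u(i)\subseteq X\}\in J^+$.

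**3.1 Observation.** *There is a family of at most $\mathbf U_J(f)$ sets of size $\le\kappa$ such that every $u\in\Phi$ is caught by one of them.*

*Proof.* Fix injections $c_i:[f(i)]^{<\aleph_0}\to f(i)$. In a family witnessing $\mathbf U_J(f)$, replace each $X$ by $\bigcup\{v:c_i(v)\in X\text{ for some }i\}$. $\square_{3.1}$

**3.2 Claim.** $T^2_J(f)\le\mathbf U_J(f)$.

*Proof.* Let $\mathcal P$ be as in 3.1, and suppose $\lambda=|\mathcal P|<T^2_J(f)$. Choose a system with $\max\operatorname{pcf}(\mathfrak e_B)>\lambda$ for all $B\in J^+$. Let $\mathfrak c=\mathfrak e_\kappa$ and $I=J_{\le\lambda}[\mathfrak c]$.

By 1.4(a) there is $h\in\prod\mathfrak c$ that is $<_I$-above each function $\theta\mapsto\sup(X\cap\theta)$ with $X\in\mathcal P$. Put $u(i)=h[\mathfrak e_i]$. For $X\in\mathcal P$, the set $B=\{i:u(i)\subseteq X\}$ satisfies $\mathfrak e_B\in I$, so $B\in J$. Thus no member of $\mathcal P$ catches $u$, a contradiction. $\square_{3.2}$

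The next claim uses the standard construction of strongly increasing sequences (compare [AM, §2]).

**3.3 Claim.** *Let $\nu\ge\kappa^+$ be a cardinal, and let $\bar{\mathfrak e}$ be a system with $\max\operatorname{pcf}(\mathfrak e_B)>\nu$ for all $B\in J^+$. Put $\mathfrak c=\mathfrak e_\kappa$ and $I=J_{\le\nu}[\mathfrak c]$. There is a $<_I$-increasing sequence $\langle h_\alpha:\alpha<\nu\rangle$ in $\prod\mathfrak c$ such that:*

(a) *every $W\subseteq\nu$ of order type $\kappa^+$ has a strongly increasing subset of order type $\kappa^+$;*

(b) *a set of size $\le\kappa$ catches the function $u_\alpha:i\mapsto h_\alpha[\mathfrak e_i]$ for at most $\kappa$ many $\alpha$.*

*Proof.* For $\delta\le\nu$ of cofinality $\kappa^+$ fix a club $C_\delta\subseteq\delta$ of order type $\kappa^+$. At stage $\alpha$ define, for each such $\delta>\alpha$,
$$H^\delta_\alpha(\theta)=\sup\{h_\beta(\theta):\beta\in C_\delta\cap\alpha\}<\theta.$$
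By 1.4(a), choose $h_\alpha$ to be $<_I$-above all the $H^\delta_\alpha$ and all earlier $h_\beta$.

(a) Let $\delta=\sup W$. Choose a cofinal $W'\subseteq W$ such that for each $\alpha\in W'$ some $\alpha^*\in C_\delta$ lies strictly between $\alpha$ and the next member of $W'$. Let $\mathfrak s_\alpha\in I$ be the set of $\theta$ where $H^\delta_\alpha(\theta)<h_\alpha(\theta)<h_{\alpha^*}(\theta)$ fails. For $\alpha<\beta$ in $W'$ and $\theta\notin\mathfrak s_\alpha\cup\mathfrak s_\beta$,
$$h_\alpha(\theta)<h_{\alpha^*}(\theta)\le H^\delta_\beta(\theta)<h_\beta(\theta).$$

(b) Otherwise, by (a), some $X$ of size $\le\kappa$ catches $u_\alpha$ for all $\alpha$ in a strongly increasing set of size $\kappa^+$. For each such $\alpha$ let $B_\alpha=\{i:u_\alpha(i)\subseteq X\}$. Since $\mathfrak e_{B_\alpha}\notin I$, we can pick $\theta_\alpha\in\mathfrak e_{B_\alpha}\setminus\mathfrak s_\alpha$. Then $\alpha\mapsto(\theta_\alpha,h_\alpha(\theta_\alpha))$ is an injection into $\mathfrak c\times X$, a set of size $\le\kappa$. $\square_{3.3}$

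The coding in the next proof is like that in Keisler's theorem on the size of ultrapowers [Ke].

**3.4 Claim.** *If $J$ is countably incomplete, then $\operatorname{cov}_\kappa(T^2_J(f))\le\mathbf U_J(f)$.*

*Proof.* Let $\tau=T^2_J(f)$ and $\lambda=\mathbf U_J(f)$, so $\tau\le\lambda$ by 3.2. Suppose the claim fails, and let $\nu\le\tau$ be the least cardinal with $\operatorname{cov}_\kappa(\nu)>\lambda$. Then $\nu>\kappa$. Also $\operatorname{cf}\nu=\aleph_0$, since otherwise countable subsets of $\nu$ are bounded and $\operatorname{cov}_\kappa(\nu)\le\nu\cdot\lambda=\lambda$.

Write $\nu=\sup_k\nu_k$ with $\kappa^+\le\nu_k<\nu$. Apply 3.3 to each $\nu_k<\tau$ and put the resulting families together. We obtain $u_\alpha\in\Phi$, for $\alpha<\nu$, such that
$$X^*=\{\alpha:X\text{ catches }u_\alpha\}$$
has size $\le\kappa$ whenever $|X|\le\kappa$.

Fix $n:\kappa\to\omega$ with $\{i:n(i)<k\}\in J$ for all $k$, and fix $\mathcal P$ as in 3.1. Given $\{\alpha_k:k<\omega\}\subseteq\nu$, define
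$$u(i)=\bigcup_{k\le n(i)}u_{\alpha_k}(i).$$
Some $X\in\mathcal P$ catches $u$, and then $X$ catches every $u_{\alpha_k}$. So $\{X^*:X\in\mathcal P\}$ witnesses $\operatorname{cov}_\kappa(\nu)\le\lambda$, a contradiction. $\square_{3.4}$

*Proof of 1.3(1).*

*The inequality $\le$.* Suppose first that $\lambda=T^4_J(f)$ is not $\infty$, and take $\mathcal P$ from 2.1. Given $g$, let $\bar{\mathfrak e}$ and $\langle A_n\rangle$ be as there. Some $A_n\in J^+$ has $T^2_{J\restriction A_n}(f)\le\lambda$. So there is a positive $B\subseteq A_n$ with $\max\operatorname{pcf}(\mathfrak e_B)\le\lambda$, and $g[B]$ is included in a member of $\mathcal P$. Thus $\mathbf U_J(f)\le T^4_J(f)$.

Now apply 2.1 with $\lambda=T^2_J(f)$. For every $g$ there is $B\in J^+$ with $\max\operatorname{pcf}(\mathfrak e_B)\le\lambda$. Each $g[B\cap A_n]$ is included in a member of $\mathcal P$. Choose $\mathcal Q\subseteq[\mathcal P]^{\le\kappa}$ of size $\le\operatorname{cov}_\kappa(\lambda)$ such that every countable subset of $\mathcal P$ is included in a member of $\mathcal Q$. Then $\{\bigcup q:q\in\mathcal Q\}$ witnesses $\mathbf U_J(f)\le\operatorname{cov}_\kappa(\lambda)$.

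*The inequality $\ge$.* Suppose that $\lambda=\mathbf U_J(f)$ is smaller than both terms, and take $\mathcal P$ as in 3.1. Choose a partition $\langle A_n\rangle$ with $T^2_{J\restriction A_n}(f)>\lambda$ whenever $A_n\in J^+$. By 3.2 for $J{\restriction}A_n$, there are $g_n\in\prod_if(i)$ such that
$$\{i\in A_n:g_n(i)\in X\}\in J\quad\text{for all }X\in\mathcal P.$$
(If $A_n\in J$, any $g_n$ will do.)

Let $J'$ be the ideal generated by $J$ and the sets $A_n$. There is $g'\in\prod_if(i)$ with
$$\{i:g'(i)\in X\}\in J'\quad\text{for all }X\in\mathcal P.$$
This is trivial if $J'$ is improper. Otherwise $J'$ is countably incomplete, and 3.4 gives $\mathbf U_{J'}(f)\ge\operatorname{cov}_\kappa(T^2_{J'}(f))\ge\operatorname{cov}_\kappa(T^2_J(f))>\lambda$.

Put $u(i)=\{g_n(i),g'(i)\}$ for $i\in A_n$. For $X\in\mathcal P$, the set $\{i:u(i)\subseteq X\}$ belongs to $J'$ and meets every $A_n$ in a member of $J$. Hence it belongs to $J$. So no member of $\mathcal P$ catches $u$, a contradiction. $\square_{1.3(1)}$

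## §4 The size of almost disjoint families

*Proof of 1.3(2),(3).* Let $F$ be a maximal family as in 1.2(1). Every $g$ agrees on a positive set with some member of $F$. So the ranges of the members of $F$ witness $\mathbf U_J(f)\le|F|$.

Conversely, let $F$ be any family as in 1.2(1), and let $|X|\le\kappa$. Restrict each $g\in F$ with $g^{-1}[X]\in J^+$ to that set. These restrictions are distinct. After identifying $X$ with a subset of $\kappa$, they form a family as in 1.2(6). Hence $|F|\le\mathbf U_J(f)\cdot a_J$, which proves (2).

Under the assumptions of (3), each member of a family as in 1.2(6) has a restriction to a positive set of size $<\sigma$, and these restrictions are distinct. So $a_J\le\kappa^{<\sigma}$, and (2) gives $T^1_J(f)=\mathbf U_J(f)>\kappa^{\aleph_0}$. Let $\tau=T^2_J(f)$. By (1), $\operatorname{cov}_\kappa(\tau)>\kappa^{\aleph_0}$, so
$$\tau^{\aleph_0}\le\operatorname{cov}_\kappa(\tau)\cdot\kappa^{\aleph_0}=\operatorname{cov}_\kappa(\tau)\le\tau^{\aleph_0}.$$
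Now apply (1). $\square_{1.3}$

**4.1 Conclusion.**

1) *If $J$ is countably incomplete, then $\mathbf U_J(f)=\operatorname{cov}_\kappa(T^2_J(f))$.*

2) *If $J$ is $\aleph_1$-complete, then $\mathbf U_J(f)=T^2_J(f)$. Moreover, for every $\lambda<\mathbf U_J(f)$ there are $B\in J^+$ and regular $\lambda_i\in(\kappa,f(i)]$ such that $\prod_{i\in B}\lambda_i/J$ has true cofinality $>\lambda$.*

*Proof.* 1) Here $T^4_J(f)=\infty$.

2) Every positive set meets some piece of any countable partition in a positive set. So systems on the pieces can be joined, and $T^4_J(f)=T^2_J(f)$. The equality follows from 1.3(1) and 3.2.

Take a system with $\max\operatorname{pcf}(\mathfrak e_B)>\lambda$ for all $B\in J^+$. On some positive $B$ the sets $\mathfrak e_i=\{\lambda_{i,\ell}:\ell<n\}$ have a constant size $n$. Shrink $B$ at most $n$ times, so that none of the values $\tau_\ell=\max\operatorname{pcf}\{\lambda_{i,\ell}:i\in B\}$ drops on a positive subset.

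Some $\tau_\ell$ exceeds $\lambda$. Let $\mathfrak b=\{\lambda_{i,\ell}:i\in B\}$. Preimages of members of $J_{<\tau_\ell}[\mathfrak b]$ under $i\mapsto\lambda_{i,\ell}$ belong to $J$. So the scale of 1.4(c) pulls back to an increasing sequence in $\prod_{i\in B}\lambda_{i,\ell}/J$. It is cofinal because the members of $\mathfrak b$ are regular and $>\kappa$. $\square_{4.1}$

Let $A(\mu,\kappa,\sigma)$ be the supremum of the sizes of subfamilies of $[\mu]^\kappa$ whose pairwise intersections have size $<\sigma$. The following removes the assumption $\mu>\kappa^\sigma$ from [Sh:410, 6.2], at the cost of an additive term that is at most $\kappa^\sigma$.

**4.2 Conclusion.** *Suppose $\operatorname{cf}\kappa>\aleph_0$, $\aleph_0\le\sigma\le\kappa<\mu$ and $J=[\kappa]^{<\sigma}$. Then*
$$\mathbf U_J(\mu)=T^2_J(\mu)\le A(\mu,\kappa,\sigma)\le T^2_J(\mu)+A(\kappa,\sigma,\sigma).$$
*For $\sigma=\kappa$ there is an exact formula:*
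$$A(\mu,\kappa,\kappa)=A(\kappa,\kappa,\kappa)+\sup\Big\{\operatorname{tcf}\Big(\prod_{i<\kappa}\lambda_i/[\kappa]^{<\kappa}\Big):\kappa<\lambda_i=\operatorname{cf}\lambda_i\le\mu\Big\}.$$

*Proof.* Passing to graphs and to injective enumerations shows that $A(\mu,\kappa,\sigma)=T^1_J(\mu)$. Restricting graphs to domains of size $\sigma$ shows that $a_J\le A(\kappa,\sigma,\sigma)$. Every countable partition of $\kappa$ has a piece of size $\kappa$, on which $J$ is a copy of itself. So $T^4_J(\mu)=T^2_J(\mu)$, and 1.3 and 3.2 give the first display.

For $\sigma=\kappa$ we have $A(\kappa,\kappa,\kappa)\le A(\mu,\kappa,\kappa)$. The supremum is at most $T^2_J(\mu)$, by the systems $\mathfrak e_i=\{\lambda_i\}$. It is at least $T^2_J(\mu)$ by 4.1(2), since $J$ is $\aleph_1$-complete and every positive set has size $\kappa$. $\square_{4.2}$

**4.3 Observation.**

1) *In ZFC there are $J,\mu$ satisfying the assumptions of* [Sh:410, 6.1] *with $T^1_J(\mu)<T^4_J(\mu)$.*

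2) *It is consistent that $T^1_J(\mu)>\mathbf U_J(\mu)+A(\aleph_1,\aleph_1,\aleph_0)$ for $J=[\omega_1]^{<\aleph_0}$ and $\mu=\aleph_{\omega_1}$. So $a_J$ in 1.3(2) cannot be replaced by the corresponding number for total functions.*

*Proof.* In both parts $\operatorname{cf}\mu=\aleph_1$. By [Sh:g, II, §2], some product of regular cardinals $\lambda_\xi<\mu$, $\xi<\omega_1$, has true cofinality $\mu^+$ modulo the countable sets.

1) Let $\mu$ be a strong limit and identify $\kappa=\omega_1$ with $\omega\times\omega_1$. Let $J$ consist of the countable sets that meet only finitely many of the sets $A_n=\{n\}\times\omega_1$. This partition shows $T^4_J(\mu)\ge\mu^+$. But $\omega\times\{0\}\in J^+$, so $T^1_J(\mu)\le\mu^{\aleph_0}=\mu$.

2) Assume GCH. From the graphs of a scale we get sets $F_\alpha\in[\mu]^{\aleph_1}$, for $\alpha<\mu^+$, with pairwise countable intersections. We use the thinning forcing of Baumgartner [Ba]. A condition is a finite partial function $p$ on $\mu^+$ with $p(\alpha)\in[F_\alpha]^{<\aleph_0}$. An extension may enlarge the domain and the values, but may not change $p(\alpha)\cap p(\beta)$ for distinct $\alpha,\beta\in\operatorname{dom}p$.

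This forcing is ccc. Given uncountably many conditions, we may assume that their domains form a $\Delta$-system with root $r$, and that the sets $\bigcup\operatorname{ran}p$ form one with root $s$. Let $Z$ be the countable set $s\cup\bigcup\{F_\alpha\cap F_\beta:\alpha\ne\beta\in r\}$. Two conditions with the same $\langle p(\alpha)\cap Z:\alpha\in r\rangle$ are both extended by their coordinatewise union.

The generic subsets of the $F_\alpha$ are uncountable and have pairwise finite intersections. So $T^1_J(\mu)\ge\mu^+$. The $\mu$ countable subsets of $\mu$ in the ground model witness $\mathbf U_J(\mu)\le\mu$.

Finally, suppose that $\aleph_3$ functions from $\omega_1$ to $\omega_1$ are forced to have pairwise finite agreement. By ccc, we can colour each pair in the ground model by a countable bound on its agreement set. The Erdős–Rado theorem gives $\aleph_2$ functions with distinct values at one coordinate, which is impossible. So $A(\aleph_1,\aleph_1,\aleph_0)\le\aleph_2$. $\square_{4.3}$

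## §5 When does $T^2$ suffice?

One would like to replace the right side of 1.3(1) by $T^2_J(f)$. We show that this is exactly the countable cofinality case of [Sh:666, Problem 1.15].

Let $\nu>\operatorname{cf}\nu=\aleph_0$. Recall that $\operatorname{pp}(\nu)$ is the supremum of $\operatorname{cf}(\prod\mathfrak c/D)$, where $\mathfrak c$ is a countable cofinal set of regular cardinals in $\nu$ and $D$ is an ultrafilter on $\mathfrak c$ containing no bounded set. The number $\operatorname{cov}(\nu,\nu,\aleph_1,2)$ is defined like $\operatorname{cov}_\kappa(\nu)$, with covering sets of size $<\nu$. In ZFC, $\nu<\operatorname{pp}(\nu)\le\operatorname{cov}(\nu,\nu,\aleph_1,2)$ [Sh:g, II].

**5.1 Theorem.** *The following are equivalent:*

(A) $\mathbf U_J(f)=T^2_J(f)$ *for all $\kappa,J,f$;*

(B) $\operatorname{cov}(\nu,\nu,\aleph_1,2)=\operatorname{pp}(\nu)$ *whenever $\nu>\operatorname{cf}\nu=\aleph_0$.*

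*For a given $J$ and $f$, the equality in* (A) *needs* (B) *only for $\nu\in(\kappa,T^2_J(f)]$.*

**5.2 Fact.** *If $J$ is countably incomplete, $\tau=T^2_J(f)$, and $\mathfrak b\subseteq(\kappa,\tau]$ is countable, then $\max\operatorname{pcf}(\mathfrak b)\le\tau$.*

*Proof of 5.1 from the Fact.*

*(B)$\Rightarrow$(A).* Let $\tau=T^2_J(f)$. Suppose first that $J$ is countably incomplete. We claim that $\operatorname{cov}_\kappa(\tau)\le\tau$.

Otherwise let $\nu\le\tau$ be least with $\operatorname{cov}_\kappa(\nu)>\tau$. As in 3.4, $\nu>\kappa$ and $\operatorname{cf}\nu=\aleph_0$. By (B) and 5.2, $\operatorname{cov}(\nu,\nu,\aleph_1,2)=\operatorname{pp}(\nu)\le\tau$. Apply the minimality of $\nu$ inside each member of a witnessing family. This gives $\operatorname{cov}_\kappa(\nu)\le\tau$, a contradiction.

Now let $J$ be arbitrary and suppose $\mathbf U_J(f)>\tau$. By 1.3(1), $\operatorname{cov}_\kappa(\tau)>\tau$, and there is a partition $\langle A_n\rangle$ with $T^2_{J\restriction A_n}(f)>\tau$ whenever $A_n\in J^+$. Choose systems $\bar{\mathfrak e}^n$ witnessing this.

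Let $J'$ be generated by $J$ and the $A_n$. If $J'$ is proper, then $T^2_{J'}(f)\ge\tau$, and equality is impossible by the case just treated. So there is a system $\bar{\mathfrak e}'$ with $\max\operatorname{pcf}(\mathfrak e'_B)>\tau$ for all $B\notin J'$. This holds vacuously if $J'$ is improper.

Put $\mathfrak e_i=\mathfrak e'_i\cup\mathfrak e^n_i$ for $i\in A_n$. Every $B\in J^+$ either lies outside $J'$ or meets some $A_n$ in a positive set. Hence $\bar{\mathfrak e}$ witnesses $T^2_J(f)>\tau$, a contradiction.

*(A)$\Rightarrow$(B).* Given $\nu$, there is an infinite $\kappa<\nu$ such that every countable set of regular cardinals in $(\kappa,\nu)$ has $\max\operatorname{pcf}\le\operatorname{pp}(\nu)$. Otherwise take counterexamples $\mathfrak c_n$ with $\min\mathfrak c_n$ converging to $\nu$, and let $\mathfrak c$ be their union. Then $J_{\le\operatorname{pp}(\nu)}[\mathfrak c]$ and the bounded sets generate a proper ideal. An ultrafilter disjoint from it contradicts the definition of $\operatorname{pp}(\nu)$.

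Let $J=\{B\subseteq\kappa:B\cap\omega\text{ is finite}\}$. Constant systems and the positive set $\omega$ show that $\nu\le T^2_J(\nu)\le\operatorname{pp}(\nu)$. By 3.4 and (A),
$$\operatorname{cov}(\nu,\nu,\aleph_1,2)\le\operatorname{cov}_\kappa(\nu)\le\mathbf U_J(\nu)=T^2_J(\nu)\le\operatorname{pp}(\nu).$$

*Proof of Fact 5.2.* Removing at most two members, we may assume that $\mathfrak b\subseteq(\kappa^+,\tau)$ and $\mathfrak b\ne\emptyset$.

Fix $\nu\in\mathfrak b$ and take $\bar{\mathfrak e},\mathfrak c,I,\langle h_\alpha:\alpha<\nu\rangle$ as in 3.3. By 1.4(e) the sequence has an exact upper bound $h$. After changing $h$ on a set in $I$, we have $\kappa<\operatorname{cf}h(\theta)\le\theta$ for all $\theta\in\mathfrak c$. So $\prod_{\theta\in\mathfrak c}\operatorname{cf}h(\theta)/I$ has true cofinality $\nu$. Let
$$\mathfrak e^\nu_i=\{\operatorname{cf}h(\theta):\theta\in\mathfrak e_i\}.$$
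For $B\in J^+$ there is an ultrafilter on $\mathfrak c$ that contains $\mathfrak e_B$ and is disjoint from $I$. Projecting it along $\theta\mapsto\operatorname{cf}h(\theta)$ shows that $\nu\in\operatorname{pcf}(\mathfrak e^\nu_B)$.

Write $\mathfrak b=\{\nu_k:k<\omega\}$, take $n:\kappa\to\omega$ as in 3.4, and put $\mathfrak e^*_i=\bigcup_{k\le n(i)}\mathfrak e^{\nu_k}_i$. For $B\in J^+$, every set $\{i\in B:n(i)\ge k\}$ is positive. So $\mathfrak b\subseteq\operatorname{pcf}(\mathfrak e^*_B)$. By 1.4(d), the system $\bar{\mathfrak e}^*$ witnesses $\tau\ge\max\operatorname{pcf}(\mathfrak b)$. $\square_{5.2}\ \square_{5.1}$
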